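# Flavor-specific scalars with Standard Model partners

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light singlet scalar coupled mainly to one Standard Model fermion is usually considered tuned unless its coupling obeys $g\lesssim4\pi m_S/M$, where $M\gtrsim$ TeV is the mass of new charged states. We show that this limit can be exceeded by three to five orders of magnitude for the electron, and by about two for the muon, with no light new particle besides the scalar. A heavier generation cancels the divergent loop. The coupling it needs is smaller than $g$ by the ratio of the fermion masses, so the scalar remains flavor-specific. For an arbitrary field-dependent lepton mass matrix we derive the one-loop bound that replaces the usual one, $g_e\lesssim2\pi m_S/M_*$ with $M_*\simeq m_\mu[\ln(m_\tau^2/m_\mu^2)]^{1/2}\simeq0.25$ GeV, and we give a Yukawa texture that saturates it. We also construct a renormalizable model in which symmetry enforces both flavor alignment and the cancellation. Its leading potential, including two- and three-loop threshold terms, is obtained in closed form.

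## I. Introduction

Light scalars appear as dark matter candidates, as mediators to hidden sectors, and as carriers of new forces. The most sensitive searches involve electrons, muons and light quarks, so it is important to know how strongly a scalar of given mass can couple to one of these particles without fine tuning.

Batell, Freitas, Ismail and McKeen addressed this question with an effective field theory (EFT) in which a scalar $S$ couples to a single Standard Model (SM) mass eigenstate [1]. For an interaction $gS\bar\psi\psi$ and a cutoff $M$, they found

$$
g\lesssim\min\left[\frac{4\pi m_S}{M},\ \frac{16\pi^2m_Sv}{\sqrt2M^2}\right],\qquad v=246\ \text{GeV}. \tag{1}
$$

Renormalizable completions can tighten this limit [1,2]. Related work has developed the origin and phenomenology of flavor alignment [3,4], and the same estimate is the standard benchmark for ultralight dark matter [5,6]. It can be evaded with discrete symmetries that relate the SM to mirror copies of itself [7–9] (see also [10]), at the cost of many new light particles.

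In this paper we keep only the SM and $S$ at low energies and ask for the largest natural coupling. The quadratic divergence is proportional to $\sum_im_i^2(S)$, summed over generations. A change in $m_e^2$ can therefore be compensated by a muon coupling of only $-g\,m_e/m_\mu$. This coupling is a half-percent correction to the flavor structure, but it changes the naturalness estimate completely.

The ways of arranging such cancellations are known. The closest precedent is the work of Hill and Ross on pseudo-Goldstone bosons with scalar couplings to quarks and leptons, whose potentials can be softened by discrete symmetries [11]. We also use collective symmetry breaking [12] and the accidental invariance of quadratic terms under a continuous group [13,14]. Recent applications involve dark sector fermions [15] and a field that modulates the CKM matrix at fixed tree-level masses [16]. To our knowledge, the new results here are the optimal bound for the observed lepton spectrum, a model attaining it, and an exactly aligned flavor-specific model with a calculated potential.

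Section II derives the bound, presents the two models and computes their potentials. Section III gives numerical applications, and Section IV concludes.

## II. Effective field theory of a protected scalar

We consider

$$
\mathcal L\supset\tfrac12(\partial S)^2-V_0(S)-\left[\bar L\,Y(S)\,E\,H+\text{h.c.}\right], \tag{2}
$$

where $L$ and $E$ are the lepton doublets and singlets, $Y(S)$ is an arbitrary complex $3\times3$ matrix, and the cutoff $M$ is independent of $S$. Let $x_i=m_i^2$ be the eigenvalues of $v^2Y^\dagger Y/2$, in increasing order. The diagonal scalar couplings in the mass basis are $g_i=dm_i/dS$. Off-diagonal and pseudoscalar couplings do not move the masses at first order, and we leave them unrestricted for now.

### A. Naturalness of the leading coupling

The one-loop lepton potential is $V=-\frac1{8\pi^2}\int_0^{M^2}dt\,t\sum_i\ln(t+x_i)$, where $t$ is the squared Euclidean momentum. Its tadpole is

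$$
\frac{dV}{dS}=-\frac{g_1m_1}{4\pi^2}\int_0^{M^2}dt\,\rho(t),\qquad
\rho(t)=\sum_i\frac{g_im_i}{g_1m_1}\,\frac{t}{t+x_i}. \tag{3}
$$

This displaces $S$ and shifts the lightest mass by $\delta m_1/m_1=g_1^2\int\rho\,dt/(4\pi^2m_S^2)$.

Following Ref. [1], we require this shift to be at most of order one, with no cancellation against bare parameters or loops of other fields. We also exclude cancellations between different momentum scales. We allow them among the three leptons at a common momentum, since a flavor symmetry can enforce these. Our criterion is thus

$$
|g_1|\lesssim\frac{2\pi m_S}{M_{\rm eff}},\qquad M_{\rm eff}^2\equiv\int_0^{M^2}dt\,|\rho(t)|. \tag{4}
$$

For $g_2=g_3=0$ one has $M_{\rm eff}\simeq M$, which reproduces the first entry of Eq. (1) to a factor of two.

We now bound $M_{\rm eff}$ from below for all $g_2$ and $g_3$. Dividing $(t+x_2)(t+x_3)$ by $t+x_1$ gives

$$
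\rho=w(t)\left[\frac{R}{t+x_1}+\alpha+\beta t\right],\qquad
w=\frac{t}{(t+x_2)(t+x_3)}, \tag{5}
$$

where $R=(x_2-x_1)(x_3-x_1)$. All dependence on $g_2$ and $g_3$ lies in the constants $\alpha$ and $\beta$.

To remove these constants, let $h(t)$ equal $-1$ on an interval $(t_1,t_2)$ and $+1$ elsewhere in $(0,M^2)$. It is orthogonal to $w$ and $tw$ if

$$
2\left[W_k(t_2)-W_k(t_1)\right]=W_k(M^2),\qquad W_k(t)=\int_0^tds\,s^kw(s),\quad k=0,1. \tag{6}
$$

For $t\gg x_3\gg x_2$ we have $W_0\simeq\ln(t/x_3)$ and $W_1\simeq t$. The $k=1$ condition fixes $t_2\simeq t_1+M^2/2$ continuously in $t_1$. The two sides of the $k=0$ condition then differ by approximately $+2\ln2$ at $t_1=m_3M/4$ and by $-2\ln2$ at $t_1=m_3M$. A solution therefore exists between these values.

Using $|\rho|\ge h\rho$ and $w/(t+x_1)\le1/t^2$, we find

$$
M_{\rm eff}^2\ \ge\ R\int_0^{M^2}\frac{h\,w\,dt}{t+x_1}\ \ge\ M_*^2-\frac{2R}{t_1}\ \ge\ M_*^2-\frac{8m_2^2m_3}{M}, \tag{7}
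$$

where

$$
M_*^2\equiv R\int_0^\infty\frac{t\,dt}{\prod_i(t+x_i)}\simeq m_2^2\ln\frac{m_3^2}{m_2^2}. \tag{8}
$$

The last term of Eq. (7) is about $10^{-3}M_*^2$ at $M=2$ TeV. For charged leptons $M_*=0.25$ GeV, so any theory satisfying Eq. (4) has

$$
|g_e|\lesssim\frac{2\pi m_S}{M_*}\simeq25\,\frac{m_S}{\text{GeV}}. \tag{9}
$$

The limit is reached for $\alpha=\beta=0$, where $\rho\ge0$ and $M_{\rm eff}\le M_*$. The residues of Eq. (5) then give $g_im_i\propto1/\prod_{j\ne i}(x_j-x_i)$, or

$$
g_e:g_\mu:g_\tau\simeq1:-\frac{m_e}{m_\mu}:\frac{m_em_\mu^2}{m_\tau^3}\simeq1:-5\times10^{-3}:10^{-6}. \tag{10}
$$

Electron dominance was not assumed here. It follows from making the one-loop potential finite.

A similar argument applies to a muon-specific scalar. Normalize $\rho$ to $g_\mu m_\mu$ and assume $|g_e|\le|g_\mu|$, so that the electron term has weight at most $m_e/m_\mu$. Choose $h$ orthogonal to $t/(t+x_3)$, with a single change from $+1$ to $-1$ near $M^2/2$. Up to small mass ratios, $\int h\rho\,dt=(x_3-x_2)\int hw\,dt$, and so

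$$
M_{\rm eff}^2\gtrsim m_\tau^2\ln\frac{M^2}{4m_\tau^2}. \tag{11}
$$

### B. Symmetries

Relations such as Eq. (10) would themselves be tunings unless a symmetry maintained them. If $Y$ is a polynomial in $S$, a constant $\mathrm{Tr}\,Y^\dagger Y$ forces $Y$ to be constant, as the highest power of $S$ shows. We therefore take $S=f\varphi$ with $\varphi$ an angle.

*The cyclic model.* Consider the texture

$$
Y=\begin{pmatrix}a_1&b_1&0\\0&a_2&b_2\\b_3e^{i\varphi}&0&a_3\end{pmatrix}. \tag{12}
$$

The $a_i$ and $b_i$ can be made positive by rephasing the leptons and shifting $\varphi$. Every entry and every $2\times2$ minor is a single monomial, whose modulus does not depend on $\varphi$. By the Cauchy–Binet formula,

$$
\prod_i(t+x_i)=t^3+e_1t^2+e_2t+\frac{v^6}{8}\left|A+Be^{i\varphi}\right|^2, \tag{13}
$$

with constant $e_1$ and $e_2$, where $A=a_1a_2a_3$ and $B=b_1b_2b_3$. The logarithmic derivative of Eq. (13) with respect to $S$ gives $\rho\propto t/\prod_i(t+x_i)$. Thus $\alpha=\beta=0$ for all values of the six couplings, and the model saturates Eq. (9).

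The protection extends to all orders. Regard the six couplings as spurions for rephasings of the three $L_i$ and three $E_i$. They link these six fields in a single closed ring. An invariant monomial must carry the same net power of each coupling around the ring, with alternating sign. It is therefore a product of moduli and a power of $J=ABe^{i\varphi}$ or $J^*$. Every $\varphi$-dependent ultraviolet contribution to the potential contains all six couplings. Loops fill in the zeros of Eq. (12), but only with products of the same spurions, so this conclusion is unchanged.

The observed spectrum is easily obtained. For small $b_1/a_2$, $b_2/a_3$ and $b_3/a_3$, with $b_2b_3\ll a_2a_3$, the Yukawa eigenvalues are $y_\tau\simeq a_3$, $y_\mu\simeq a_2$ and $y_e\simeq|A+Be^{i\varphi}|/a_2a_3$. As a benchmark we set all three ratios to $(m_e/m_\tau)^{1/3}=0.066$, with $A=B$ and $\langle\varphi\rangle=2\pi/3$. Then $a_1\simeq y_e$ and $|g_e|\simeq\sqrt3m_e/2f$. None of these equalities is needed for the cancellation.

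*The exchange model.* The cyclic model has off-diagonal couplings, and this cannot be avoided in the following sense. Suppose that $Y$ is diagonal, that its entries are trigonometric polynomials in $\varphi$, and that both $\sum x_i$ and $\sum x_i^2$ are constant, as a finite potential requires. With $\omega=e^{2\pi i/3}$, the combination $z=x_1+\omega x_2+\omega^2x_3$ has constant modulus, since $2|z|^2=3\sum x_i^2-(\sum x_i)^2$.

A trigonometric polynomial of constant modulus is a single harmonic, because otherwise its two extreme harmonics leave an uncancelled term in $|z|^2$. If the masses vary at all, $z$ therefore passes through $-|z|$, where $3x_1=\sum x_i-2|z|$. Positivity of $x_1$ requires $\sum x_i^2\le\frac12(\sum x_i)^2$, which the observed masses violate.

An aligned model can still keep $\sum x_i$ constant. In this model, let 1 and 2 label the pair $(e,\mu)$ or $(\mu,\tau)$, and let 3 label the remaining lepton. Introduce real singlets $\Phi=(\Phi_1,\Phi_2)=f(\sin\varphi,\cos\varphi)$ and impose the group $G$ generated by:

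- the three lepton family numbers;
- the reflections $(\Phi_i,E_i)\to-(\Phi_i,E_i)$, separately for $i=1,2$;
- the exchange $1\leftrightarrow2$ of $\Phi_i$, $L_i$ and $E_i$.

The most general Yukawa matrix through dimension five is then

$$
Y=\mathrm{diag}(y\sin\varphi,\ y\cos\varphi,\ y_3). \tag{14}
$$

At the vacuum angle $\tan\varphi=m_1/m_2$, the couplings are

$$
g\equiv g_1=\frac{m_2}{f},\qquad g_2=-g\,\frac{m_1}{m_2},\qquad g_3=0. \tag{15}
$$

Generic operators of higher dimension could spoil the constancy of $\mathrm{Tr}\,Y^\dagger Y$, so we turn to an explicit completion.

### C. Renormalizable models

For the exchange model we add two heavy doublets $H_1$ and $H_2$, transforming under $G$ like $\Phi_1$ and $\Phi_2$. This doubles the scalar completion of Ref. [2]:

$$
\begin{aligned}
-\mathcal L\supset{}&\sum_{i=1,2}\Big[M^2|H_i|^2+\eta|H_i|^4+\big(y'\bar L_iE_iH_i-\kappa\Phi_iH_i^\dagger H+\text{h.c.}\big)\Big]\\
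&+\big(y_3\bar L_3E_3H+\text{h.c.}\big)+\tfrac14\lambda_\Phi(\Phi^2-f^2)^2-j\cdot\Phi .
\end{aligned} \tag{16}
$$

We also allow every doublet quartic that is invariant under $O(2)$ rotations of the index $i$. Quartic portals between $\Phi$ and the doublets are set to zero. They need no counterterm, because the only link between the two sectors, $\kappa$, has positive mass dimension. The same holds for $\Phi_1^2\Phi_2^2$.

We take $\epsilon=\kappa f/M^2\ll1$ and a radial mode of $\Phi$ no heavier than $M$. Integrating out $H_i$ gives Eq. (14) with $y=\epsilon y'$.

The linear term $j\cdot\Phi$ breaks $G$ softly. It contributes $V_0=-|j|f\cos(\varphi-\varphi_j)$, whose two parameters set $m_S$ and $m_1/m_2$. A linear term enters no one-particle-irreducible loop graph, so it does not affect the cancellations.

For $y'=\eta=j=0$, the joint $O(2)$ rotation of $\Phi_i$ and $H_i$ is an exact symmetry and $S$ is its Goldstone boson. Its breaking obeys two selection rules, to all orders in the $O(2)$-invariant couplings.

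First, each closed lepton loop carries a single flavor. A loop with two $y'$ vertices and any number of gauge vertices, summed over $i$, is proportional to $\sum_iH_i^\dagger\cdots H_i$ and respects $O(2)$. Breaking requires four $y'$ vertices or their counterterm $\eta$, whose natural size is $y'^4/16\pi^2$.

Second, the only $G$-invariant tensor with between one and three $\Phi$ indices is $\delta_{ij}$. Dependence on $\varphi$ therefore also requires four powers of $\kappa f$.

The radiative potential thus starts at order $(y'\epsilon)^4=y^4$. All terms of order $y^2$, including both of those behind Eq. (1), are absent.

The cyclic model is completed with one heavy doublet $H'$ and a complex singlet $\Phi=fe^{i\varphi}/\sqrt2$. The interactions $y'\bar L_3E_1H'-\kappa\Phi H'^\dagger H+\text{h.c.}$ generate $b_3e^{i\varphi}$, and the ring argument applies with $b_3\propto y'\kappa f$. A term linear in $\Phi$ again sets $m_S$ and $\langle\varphi\rangle$.

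### D. Scalar potential

We first compute the order-$y^4$ potential of the exchange model. Terms of the form $v^4$, $M^2v^2$ and $M^4$ first appear at one, two and three loops. We keep all three, since their ratio

$$
\xi=\frac{M^2}{8\pi^2v^2}
$$

need not be small. We drop relative corrections of order $\epsilon^2$ and $v^2/M^2$, and those suppressed by a further loop factor.

Let $n=(\sin\varphi,\cos\varphi)$. Only the combination $n_iH_i$ mixes with $H$. Neglecting the light doublet mass, the inverse propagator for $(H,n_iH_i)$ has diagonal entries $q^2+\epsilon^2M^2$ and $q^2+M^2$, and off-diagonal entry $-\epsilon M^2$. Hence $\langle H_i\rangle=\epsilon n_i\langle H\rangle$, and each component of $H_i$ has the propagator

$$
\frac1{q^2+M^2}+\epsilon^2n_i^2D(q),\qquad D(q)=\frac{M^4}{q^2(q^2+M^2)^2}. \tag{17}
$$

By the first selection rule we need a single lepton loop with four $H_i$ legs, each attached to the background or contracted with another. Since $\sum_in_i^2=1$, only terms proportional to $n_i^4$ depend on $\varphi$. Every contraction must therefore use the second term of Eq. (17).

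The legs alternate between $H_i$ and $H_i^\dagger$ around the loop, so contractions join neighboring vertices and act as self-energy insertions. They multiply the kinetic terms of $L_i$ and $E_i$ by $1+\sigma_i$ and $1+2\sigma_i$, where

$$
\sigma_i(p)=\frac{y^2n_i^2}{p^2}\int\frac{d^4q}{(2\pi)^4}\,D(q)\,\frac{p\cdot(p+q)}{(p+q)^2}=\frac{m_i^2}{p^2}\,\xi\,\chi(u),\qquad u=\frac{p^2}{M^2}.
$$

The angular average of $p\cdot(p+q)/(p+q)^2$ is $1-q^2/2p^2$ for $q<p$ and $p^2/2q^2$ for $q>p$. With $F(u)=\ln(1+u)/u$, this gives

$$
\chi(u)=\int_0^u\frac{1-z/2u}{(1+z)^2}\,dz+\int_u^\infty\frac{u\,dz}{2z(1+z)^2}=\frac{1-F(u)+F(1/u)}2. \tag{18}
$$

The required graphs are the second-order terms of the charged lepton and neutrino determinants,

$$
-2\ln\Big[(1+\sigma_i)(1+2\sigma_i)+\frac{m_i^2}{p^2}\Big]-2\ln(1+\sigma_i)\ \supset\ \frac{m_i^4}{p^4}\left(1+6\xi\chi+6\xi^2\chi^2\right), \tag{19}
$$

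integrated over $d^4p/(2\pi)^4$ up to a regulator $\Lambda\gg M$.

The first term is made infrared finite by resumming the mass insertions, and gives $m_i^4[\ln(\Lambda^2/m_i^2)+\frac12]/16\pi^2$. For the other two, define $\ell=\ln(\Lambda^2/M^2)$. The identity $\chi(u)+\chi(1/u)=1$ implies $\int\chi\,du/u=\ell$, and therefore $\int\chi^2du/u=\ell-K$ with

$$
K=\int_0^\infty\frac{du}{u}\,\frac{1-[F(u)-F(1/u)]^2}{4}=\zeta(3)+\frac{\pi^2}{12}-\frac34\simeq1.27. \tag{20}
$$

Here we used $\int_0^\infty F(u)F(1/u)\,du/u=2\zeta(3)$ and $\int_\delta^\infty F^2du/u\to\ln(1/\delta)+\frac32-\frac{\pi^2}6$ as $\delta\to0$. The potential is

$$
V=\frac1{16\pi^2}\sum_{i=1,2}m_i^4(\varphi)\left(C_i+\tfrac12\right),\qquad
C_i=\ln\frac{M^2}{m_i^2(\varphi)}+(1+6\xi+6\xi^2)\,\ell-6K\xi^2. \tag{21}
$$

As a check, $\eta$ must absorb the whole logarithmic divergence. A doublet with background $c$ and variance $\Delta$ per component has $\langle|H_i|^4\rangle=|c|^4+6|c|^2\Delta+6\Delta^2$. Here $|c|^2=\epsilon^2n_i^2v^2/2$, and the second term of Eq. (17) gives $\Delta=\xi|c|^2$. The factor $1+6\xi+6\xi^2$ is reproduced. We may thus regard $\Lambda$ as the scale at which $\eta$ vanishes.

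Since $dm_1^2/d\varphi=-dm_2^2/d\varphi=2m_1m_2$, we have $dV/d\varphi=-m_1m_2(m_2^2C_2-m_1^2C_1)/4\pi^2$. For $m_1\ll m_2$, the corrections to the scalar and lepton masses are

$$
\delta m_S^2=-\frac{g^2m_2^2}{4\pi^2}\,C_2,\qquad\frac{\delta m_1}{m_1}=-\frac{\delta m_S^2}{m_S^2}. \tag{22}
$$

To avoid relying on a cancellation within $C_2$, let $\bar C$ be the sum of the absolute values of its three terms. Both corrections are then under control if

$$
g\lesssim\frac{2\pi m_S}{m_2\sqrt{\bar C}}. \tag{23}
$$

For $\xi\lesssim1$, the partner mass has replaced $M$. For $\xi\gg1$, the bound scales with $M$ like the second entry of Eq. (1), but it is weaker by a factor of order $1/y$. It does not depend on $y'$, so contact interactions from the heavy doublets can be made small.

For comparison, take one heavy doublet and a real scalar with the interaction $-\kappa SH_1^\dagger H+\text{h.c.}$, and no partner. The tree-level and one-loop potential is $-\kappa^2S^2(v^2/2M^2+\ell/8\pi^2)$, and $g=y'\kappa v/\sqrt2M^2$. The corresponding limit is

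$$
g\lesssim\frac{y'\,m_S}{M\sqrt{2(1+2\xi\ell)}}. \tag{24}
$$

In the cyclic model the one-loop potential is finite. Integrating Eq. (3) with $\alpha=\beta=0$ gives, for $m_e\ll m_\mu$,

$$
V=-\frac{M_*^2}{8\pi^2}\,m_e^2(\varphi)+\text{const}. \tag{25}
$$

This is the usual quadratic divergence with the cutoff replaced by 0.25 GeV. At the benchmark, $d^2m_e^2/dS^2=\frac43g_e^2$, so Eq. (9) controls the scalar mass as well as the tadpole.

Ultraviolet terms require $J$, and $2\,\mathrm{Re}\,J$ equals $y_e^2(\varphi)y_\mu^2y_\tau^2$ up to a constant. With six Yukawa couplings, the $v^4$, $M^2v^2$ and $M^4$ terms start at two, three and four loops. We have not computed their coefficients. Loop counting as in Ref. [1] gives

$$
\frac{\delta M_*^2}{M_*^2}\sim\frac{y_\tau^2}{16\pi^2}\,\frac{1+\xi+\xi^2}{\ln(m_\tau^2/m_\mu^2)}, \tag{26}
$$

which is below $10^{-4}$ at $M=10$ TeV and reaches unity near 100 TeV.

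### E. Flavor and $CP$ violation

We take the neutrinos to be Dirac particles. Their Yukawa couplings break the symmetries used above, but enter only through $y_\nu^2\lesssim10^{-24}$ and can be neglected.

In the exchange model the family numbers are otherwise conserved, including by $j$, so alignment holds to all orders. The reflections also force the light Yukawa coupling to have the form $\sin\varphi\,P(\sin^2\varphi)$, with $P$ possibly complex. The ratio of coupling to mass is $[\cot\varphi+O(\varphi)]/f$, whose leading term is real. The $CP$-violating phase is therefore suppressed by at least $m_1^2/m_2^2$.

Alignment and a real coupling, which were assumptions in Ref. [1], follow here because the same singlet generates the lepton's mass and its coupling. A similar assignment of one scalar to each fermion is used in private Higgs models [17].

In the cyclic model the texture is a technically natural hypothesis. The coupling matrix has norm $b_3v/\sqrt2f$, which is about $270|g_e|$ at the benchmark. From $\Gamma(\mu\to eS)=(|g_{e\mu}|^2+|g_{\mu e}|^2)m_\mu/32\pi$ we obtain $\mathrm{Br}(\mu\to eS)\lesssim3\times10^{20}g_e^2$. The experimental limits, of order $10^{-5}$ [18], are met for $|g_e|\lesssim10^{-13}$. There is also a pseudoscalar electron coupling comparable to $g_e$. This model is therefore suited to ultralight scalars, while the exchange model also covers the couplings probed at accelerators.

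## III. Applications

The table lists the largest natural value of $g$ in units of $m_S/\text{GeV}$. Where $\Lambda$ enters we set $\Lambda=10M$. For the electron this gives $\bar C=72$ at $M=2$ TeV and $1.6\times10^4$ at 10 TeV. As with any naturalness criterion, the entries are meaningful up to factors of order one.

| Theory | $M=2$ TeV | $M=10$ TeV |
|---|---|---|
| EFT of Ref. [1], Eq. (1) | $6.3\times10^{-3}$ | $2.7\times10^{-4}$ |
| Doublet completion without a partner, Eq. (24), $y'=1$ | $1.2\times10^{-4}$ | $5.1\times10^{-6}$ |
| Exchange model, muon-specific | 0.43 | 0.028 |
| Exchange model, electron-specific | 7.0 | 0.47 |
| Cyclic model, electron coupling | 25 | 25 |

### A. Electron-specific scalar

The exchange model improves on Eq. (1) by a factor of $1\times10^3$ to $2\times10^3$, and the cyclic model by $4\times10^3$ to $9\times10^4$.

For ultralight fields it is customary to write $g_e=d\,m_e/M_{\rm Pl}$, with $M_{\rm Pl}$ the reduced Planck mass. At $m_S=10^{-15}$ eV, Ref. [9] quotes the experimental limit $d\lesssim10^{-3}$ and observes that it corresponds to a cutoff of only about 100 GeV. For $M=10$ TeV, Eq. (1) requires $d\lesssim10^{-6}$. The exchange model allows $d\lesssim2\times10^{-3}$ and the cyclic model $d\lesssim0.1$. Existing searches at this mass thus already test radiatively stable theories without a mirror sector.

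Such small couplings correspond to $f>M_{\rm Pl}$ in both models. In the cyclic model $f$ can be lowered by taking $B\ll A$. This raises $d^2m_e^2/dS^2$ at fixed $g_e$ and tightens the mass criterion, as it would for any periodic scalar. Equation (25) still holds, so the gain over an unprotected scalar with the same $m_e(S)$ is unchanged.

### B. Muon-specific scalar

With the tau as partner, the gain over Eq. (1) is a factor of 70 to 100. At $M=2$ TeV, Eq. (11) forbids $g_\mu$ above about $m_S/\text{GeV}$, so the exchange model is within a factor of three of the optimum.

As an example, take the Higgs-strength coupling $g_\mu=4\times10^{-4}$ considered in Ref. [1], for which $f=4.4$ TeV. At $M=2$ TeV it is natural down to $m_S\simeq1$ MeV. The corresponding values are about 60 MeV from Eq. (1) and 3 GeV from Eq. (24). Experimental limits on $g_\mu$ continue to apply.

The model predicts $g_\tau=-0.06\,g_\mu$ and a quadratic term $-g_\mu^2(\delta S)^2/2m_\tau$ in the tau mass. Keeping the radial mode above the weak scale requires $f\gtrsim v$. This restricts the exchange model to $g_\mu\lesssim7\times10^{-3}$, or $g_e\lesssim4\times10^{-4}$ in the electron case.

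### C. Up-specific scalar

For quarks we give only an estimate. With the charm as partner, the down-type Yukawa matrix breaks $G$, and alignment is again a spurion hypothesis. The new invariant $\mathrm{Tr}(Y_uY_u^\dagger Y_dY_d^\dagger)$ varies with $\varphi$ by about $y_c^2(y_s^2+y_b^2|V_{cb}|^2)\simeq0.04\,y_c^4$, which is too small to spoil the suppression.

The QCD condensate is more important, since it shifts the up mass by $g_u^2|\langle\bar uu\rangle|/m_S^2$. With $|\langle\bar uu\rangle|\simeq(0.27\ \text{GeV})^3$ and $m_u\simeq2.2$ MeV, we estimate $g_u\lesssim0.3\,m_S/\text{GeV}$ at $M=2$ TeV. This is about fifty times the limit in Eq. (1).

## IV. Conclusions

The usual naturalness limit on a flavor-specific scalar assumes that the heavier generations play no role. Couplings to them that are suppressed by fermion mass ratios can cancel the leading ultraviolet sensitivity, and symmetries can enforce the required values.

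For the electron, and under the criterion of Eq. (4), we have shown that the effective one-loop cutoff can be lowered to $m_\mu[\ln(m_\tau^2/m_\mu^2)]^{1/2}$ and no further. The cyclic model attains this value. The exchange model gives up some of the gain in return for exact alignment and a suppressed $CP$ phase, and its leading potential is given by Eq. (21). Mirror constructions can reach lower effective cutoffs, but they need light states beyond those in Eq. (2).

The selection rules hold to all orders, while the higher-loop terms of the cyclic model and the extension to quarks have only been estimated. We have not addressed the Higgs hierarchy problem, the breaking of global symmetries by gravity, or the cosmological history of $S$. The last of these deserves study, because the cancellation between electrons and muons does not extend to a plasma colder than $m_\mu$.
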